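\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{\textit{Theorem}}
\newtheorem{lemma}{\textit{Lemma}}
\newtheorem{corollary}{\textit{Corollary}}
\newtheorem{observation}{\textit{Observation}}
\newtheorem{remark}{\textit{Remark}}

\begin{document}

\title{A Short Proof of the Generalized\\ Arlery-Tan-Rabaste-Levenshtein Lower Bounds\\ on Ambiguity Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the lower bounds of Meng, Guan, Ge, Liu and Fan on the aperiodic ambiguity function (AF) of unimodular sequence sets in a low ambiguity zone (LAZ). The proof rests on one identity: as a function of the delay $\tau$, the mean-square AF of a set of length-$N$ sequences is the triangle $N-|\tau|$ plus a sum of autocorrelations. Both of their lower-bound theorems follow at once and at full strength. Since the identity contains no weights, it also gives a closed-form bound which, in one parameter case, exceeds what any weight vector can give. In addition, we obtain their asymptotic formula for the auto-AF of Chu sequences without case analysis.
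\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} ambiguity function (AF) records the output of a matched filter when the received signal is displaced in both time and frequency. Its sidelobes limit how well a radar or communication receiver can separate targets or users. As only small displacements usually occur, one asks how low the sidelobes of a sequence set can be in a rectangle around the origin, called a low ambiguity zone (LAZ) \cite{Ye2022}.

At zero Doppler, the classical answer is the Welch bound \cite{Welch1974}. Levenshtein sharpened it for aperiodic correlation by attaching weights to the delays \cite{Levenshtein1999}. Peng and Fan adapted his bound to low correlation zones \cite{Peng2004}, while Arlery, Tan and Rabaste refined it by treating the largest delays separately \cite{Arlery2019}. Meng, Guan, Ge, Liu and Fan then proved aperiodic AF bounds that contain all of these \cite[Theorems 1 and 2]{Meng2024}, and showed that Chu sequences attain their order of magnitude in suitable zones.

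The proof in \cite{Meng2024} arranges doubly weighted delay-Doppler shifts of the sequences in a block matrix and estimates the Frobenius norms of its two Gram matrices. The lower estimate ends with an identity for which the reader is referred to \cite[Appendix B]{Arlery2019}. Later work keeps this framework: it is used for complementary sequences in \cite{Wang2025} and, with a rank-trace inequality as the lower estimate, for mismatched filters in \cite{Das2026}. We know of no shorter derivation in the literature.

In this paper, we average over sequences and Doppler shifts \emph{before} introducing any weights. This leaves a single function of the delay, which turns out to be a sum of autocorrelations. One of them belongs to the rectangular pulse and supplies the main term. The others can be discarded, because autocorrelations are positive semidefinite. The complete argument consists of Lemma~\ref{psd}, Lemma~\ref{key} and the proof of Theorem~\ref{main}, and it uses no outside result.

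The tools are classical. The regrouping of four factors in Lemma~\ref{key} is the one behind Welch's inner product theorem \cite{Welch1974}, the Pursley-Sarwate identity \cite{Pursley1977} and Siebert's theorem on the squared AF (see \cite{Woodward1967}). Positivity of the transform of the squared AF underlies the clear-area bounds of \cite{Price1965,Abramovich2008}. The use of Doppler-shifted copies follows \cite{Ye2022,Meng2024}.

Section II fixes the definitions. Section III proves the lower bounds, and Section IV treats Chu sequences. Section V compares the proofs and the bounds with those of \cite{Meng2024}, and Section VI summarizes.

\textit{Notations}: We write $j=\sqrt{-1}$, $(\cdot)^{*}$ for conjugation, $(\cdot)^{T}$ for transposition and $\bm I$ for the identity matrix. A sequence of length $N$ is indexed by $0,\dots,N-1$ and is extended by zero to all other integers.

\section{Preliminary}
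\subsection{Definitions}
For sequences $\bm x,\bm y$ of length $N$ and integers $\tau,\nu$, the aperiodic AF is\footnote{For $\tau<0$ this differs from the convention of \cite{Meng2024} by a factor of modulus one, which affects nothing below.}
\begin{equation}
A_{\bm x,\bm y}(\tau,\nu)=\sum_{t}x_t\,y^{*}_{t+\tau}\,e^{j2\pi\nu t/N},
\end{equation}
and $R_{\bm x,\bm y}(\tau)=A_{\bm x,\bm y}(\tau,0)$ is the aperiodic correlation. When $\bm x=\bm y$ we write $A_{\bm x}$ and $R_{\bm x}$.

Fix sequences $\bm x^1,\dots,\bm x^M$ of length $N$ that are unimodular, i.e., $|x^m_t|=1$ for $0\le t<N$. Fix also integers $1<Z_x\le N$ and $1\le Z_y\le N$, which specify the LAZ
\[
\bm\Gamma=\{(\tau,\nu):|\tau|<Z_x,\ |\nu|<Z_y\}.
\]
Let $\theta_a$ be the largest value of $|A_{\bm x^m}|$ on $\bm\Gamma\setminus\{(0,0)\}$ over all $m$. Let $\theta_c$ be the largest value of $|A_{\bm x^m,\bm x^{m'}}|$ on $\bm\Gamma$ over all $m\ne m'$, with $\theta_c=0$ if $M=1$. Put $\theta_{\max}=\max\{\theta_a,\theta_c\}$.

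Finally, for $0\le s,t\le 2N-2$, let
\[
l_{s,t}=\min\{|s-t|,\ 2N-1-|s-t|\}\le N-1.
\]

\subsection{Properties of Aperiodic AF and Autocorrelation}
For unimodular $\bm x,\bm y$, the definition gives $A_{\bm x}(0,0)=N$ and
\begin{subequations}
\begin{align}
A_{\bm x}(0,\nu)&=0, && 0<|\nu|<N,\label{zero}\\
|A_{\bm x,\bm y}(\tau,\nu)|&\le N-|\tau|, && |\tau|<N.\label{triv}
\end{align}
\end{subequations}
Indeed, the first sum is $\sum_{t=0}^{N-1}e^{j2\pi\nu t/N}$, and the second consists of $N-|\tau|$ terms of modulus one. We also use the following textbook fact.

\begin{lemma}[Positivity]\label{psd}
For any complex sequence $\bm g$ of length $N$ and any real $w_0,\dots,w_{2N-2}$,
\[
\sum_{s,t}w_sw_t\operatorname{Re}R_{\bm g}(l_{s,t})\ge0.
\]
\end{lemma}
\begin{IEEEproof}
Append $N-1$ zeros to $\bm g$ and let $\bm v_s$ be the cyclic shift of the result by $s$ places. The inner product of $\bm v_s$ and $\bm v_t$ is $R_{\bm g}(l_{s,t})$ or its conjugate, so the sum equals $\|\sum_s w_s\bm v_s\|^2$.
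\end{IEEEproof}

\section{Aperiodic AF Lower Bounds from One Identity}
\subsection{Lower Bounds for a General LAZ}
Put $K=MZ_y$ and define the mean-square AF at delay $\tau$ by
\begin{equation}\label{Phi}
\Phi(\tau)=\frac1{K^2}\sum_{m,m'=1}^{M}\sum_{r,r'=0}^{Z_y-1}\left|A_{\bm x^m,\bm x^{m'}}(\tau,r-r')\right|^2 .
\end{equation}

\begin{lemma}[Triangle plus autocorrelations]\label{key}
There are sequences $\bm g^h$ of length $N$ such that, for all $|\tau|<N$,
\begin{equation}\label{id}
\Phi(\tau)=N-|\tau|+\sum_{0<|h|<N}R_{\bm g^h}(\tau).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\bm y$ and $\bm z$ each run through the list of $K$ sequences $(x^m_te^{j2\pi rt/N})_t$, where $1\le m\le M$ and $0\le r<Z_y$. The summands of (\ref{Phi}) are then the numbers
\[
|R_{\bm y,\bm z}(\tau)|^2=\sum_{|h|<N}\sum_t\left(y_t\,y^{*}_{t+h}\right)\left(z_{t+\tau}\,z^{*}_{t+\tau+h}\right)^{*}.
\]
Averaging over $\bm y$ and $\bm z$ gives $\Phi=\sum_{|h|<N}R_{\bm g^h}$, where $g^h_t=\frac1K\sum_{\bm y}y_t\,y^{*}_{t+h}$. By unimodularity $\bm g^0=[1,\dots,1]$, whose autocorrelation is $N-|\tau|$.
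\end{IEEEproof}

To state the bounds, let $n=Z_x$; if $Z_x=N$, the choice $n=2N-1$ is also allowed. Either way, $l_{s,t}<Z_x$ for all $0\le s,t<n$. A \emph{weight vector} is a vector $\mathbf w=[w_0,\dots,w_{n-1}]^T$ with nonnegative entries summing to one. Let $\bm L$ be the $n\times n$ matrix $(l_{s,t})$, and let $\bm J^d$ have entry $1$ where $l_{s,t}=N-d$ and $0$ elsewhere. As in \cite{Meng2024}, write
\[
\mathcal Q(\mathbf w,\eta,\bm B)=\mathbf w^T(\eta\bm I+\bm B+\bm L)\mathbf w .
\]

\begin{theorem}[{Meng \emph{et al.} \cite[Theorems 1 and 2]{Meng2024}}]\label{main}
Let $\mathbf w$ be any weight vector, let $D\in\{0,\dots,N-1\}$, and put $\bm J=\sum_{d=1}^D\bm J^d$. Then
\begin{subequations}
\begin{align}
&\theta_c^2(M-1)\left(1-\mathbf w^T\bm J\mathbf w\right)+\theta_a^2\left(1-\mathbf w^T(\bm I+\bm J)\mathbf w\right)\nonumber\\
&\qquad\ge M\left(N-\mathcal Q\Big(\mathbf w,\frac{N^2}{MZ_y},\sum_{d=1}^Dd^2\bm J^d\Big)\right).\label{Ta}
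\end{align}
Moreover, whenever $\Delta=1-\mathbf w^T(\frac1M\bm I+\bm J)\mathbf w$ is nonzero,
\begin{equation}\label{Tb}
\theta_{\max}^2\ge N-\frac1\Delta\,\mathcal Q\Big(\mathbf w,\frac{N(N-Z_y)}{MZ_y},\sum_{d=1}^D(d^2-N)\bm J^d\Big).
\end{equation}
\end{subequations}
\end{theorem}
\begin{IEEEproof}
Take real parts in (\ref{id}) and apply Lemma~\ref{psd}, with $w_s=0$ for $s\ge n$. This gives
\begin{equation}\label{low}
\sum_{s,t}w_sw_t\,\Phi(l_{s,t})\ge N-\mathbf w^T\bm L\mathbf w .
\end{equation}
A fraction $1/M$ of the terms of (\ref{Phi}) have $m=m'$, and a fraction $1/Z_y$ of those have $r=r'$. Hence, for $0\le l<Z_x$,
\begin{equation}\label{up}
M\Phi(l)\le
\begin{cases}
(M-1)\theta_c^2+N^2/Z_y, & l=0,\\
(M-1)\theta_c^2+\theta_a^2, & 0<l<N-D,\\
M(N-l)^2, & l\ge N-D,
\end{cases}
\end{equation}
where the first line uses (\ref{zero}) and the last uses (\ref{triv}). In (\ref{low}), these three cases carry the total weights $\mathbf w^T\mathbf w$, $1-\mathbf w^T(\bm I+\bm J)\mathbf w$ and $\mathbf w^T\bm J\mathbf w$, with $\mathbf w^T\bm J^d\mathbf w$ falling on $l=N-d$. So inserting (\ref{up}) into (\ref{low}) gives (\ref{Ta}).

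The coefficients of $\theta_c^2$ and $\theta_a^2$ in (\ref{Ta}) are nonnegative and add up to $M\Delta$. Replace both squares by $\theta_{\max}^2$, divide by $M\Delta$, and write the leading $N$ on the right as $N\Delta+\mathbf w^T(\frac NM\bm I+N\bm J)\mathbf w$. The result is (\ref{Tb}).
\end{IEEEproof}

\begin{remark}
For $n=Z_x$ we have $l_{s,t}=|s-t|$, and $\bm J^d=\bm 0$ for $d<E=N-Z_x+1$. The sums over $d$ may therefore start at $E$, and the statement is exactly \cite[Theorem 1]{Meng2024}. For $n=2N-1$ it is exactly \cite[Theorem 2]{Meng2024}. The condition $\Delta\neq0$ only ensures that (\ref{Tb}) is defined.
\end{remark}

\subsection{A Bound Without Weights for $Z_x=N$}
Identity (\ref{id}) can also be tested against a single cosine in place of a weight vector.

\begin{corollary}\label{cos}
If $Z_x=N$, then
\begin{equation}\label{cosb}
\theta_{\max}^2\ge\left(\frac2\pi-\frac{\pi}{4MZ_y}\right)N .
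\end{equation}
\end{corollary}
\begin{IEEEproof}
Let $\omega=\frac{\pi}{2N}$. For any $\bm g$ we have $\sum_\tau R_{\bm g}(\tau)e^{j\omega\tau}=|\sum_tg_te^{-j\omega t}|^2$. Keeping only the triangle in (\ref{id}), we obtain
\[
\sum_{|\tau|<N}\Phi(\tau)\cos\omega\tau\ge\Big|\sum_{t=0}^{N-1}e^{-j\omega t}\Big|^2=\frac1{2\sin^2\frac\omega2}\ge\frac{8N^2}{\pi^2}.
\]
The cosines are positive and sum to $\cot\frac\omega2\le 4N/\pi$. Also $\Phi(\tau)\le\theta_{\max}^2$ for $\tau\ne0$, and $\Phi(0)\le\theta_{\max}^2+N^2/K$ by (\ref{up}). The left side is thus at most $4N\theta_{\max}^2/\pi+N^2/K$, which gives (\ref{cosb}).
\end{IEEEproof}

\section{Auto-AF of Chu Sequences in the LAZ}
The achievability result of \cite{Meng2024} rests on two estimates for the Chu sequences $c_t=e^{j\pi at^2/N}$, $0\le t<N$. The cross-AF estimate \cite[Theorem 4]{Meng2024} is a direct application of van der Corput's bound, and we do not revisit it; see \cite{LiuLiu2026} for later work. The auto-AF estimate \cite[Theorem 3]{Meng2024} is proved there by splitting the zone into three ranges. One approximation, valid on the whole zone, is enough.

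Let $f(u)=|\sin(\pi u^2)|/(\pi u)$ for $u>0$. This continuous function tends to $0$ at both ends, so it attains a maximum $\kappa=f(u_0)$. The value $\kappa=0.4802\ldots$ is familiar from the zero-Doppler case \cite{Zhang1993,Mow1997}; here $\pi u_0^2=1.1655\ldots$ is the least positive root of $\tan z=2z$.

\begin{theorem}[{cf. \cite[Theorem 3]{Meng2024}}]\label{chu}
Fix $0<\beta<1$. For a nonzero integer $a$, let $\theta$ be the maximum of $|A_{\bm c}(\tau,\nu)|$ over all $(\tau,\nu)\ne(0,0)$ with $|\nu|<|a|$ and $|\tau|\le\beta N/|a|-1$. Then $\theta/\sqrt{N/|a|}\to\kappa$ as $N/|a|\to\infty$.
\end{theorem}
\begin{IEEEproof}
Conjugation reverses the signs of $a$ and $\nu$, and $|A_{\bm c}(-\tau,-\nu)|=|A_{\bm c}(\tau,\nu)|$. In view of (\ref{zero}), we may thus take $a>0$ and $\tau>0$. Put $k=a\tau-\nu$ and $\alpha=\pi k/N$, so that $0<\alpha<\beta\pi$. Summing a geometric series gives
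\[
|A_{\bm c}(\tau,\nu)|=\frac{|\sin((N-\tau)\alpha)|}{\sin\alpha}=\frac{|\sin(\tau\alpha)|}{\sin\alpha}.
\]
Now $1/\sin\alpha-1/\alpha$ is bounded on $(0,\beta\pi]$, and $|\sin(\tau\alpha)-\sin(k\alpha/a)|\le\alpha$ because $|\tau-k/a|<1$. Therefore
\begin{align*}
|A_{\bm c}(\tau,\nu)|&=\frac{|\sin(k\alpha/a)|}{\alpha}+O(1)\\
&=\sqrt{\frac Na}\;f\Big(\frac k{\sqrt{aN}}\Big)+O(1),
\end{align*}
with a constant depending only on $\beta$. Thus $\theta\le\kappa\sqrt{N/a}+O(1)$. Conversely, the point $\nu=0$, $\tau=\lceil u_0\sqrt{N/a}\rceil$ lies in the zone for large $N/a$, and there $k/\sqrt{aN}\to u_0$.
\end{IEEEproof}

The statement in \cite{Meng2024} is the case of fixed $|a|>1$ and $\beta>1/2$.

\section{Discussions and Comparisons}
\subsection{Comparison with the Existing Proof}
Table~\ref{tab} shows what becomes of each step of the proof in \cite{Meng2024}. The two proofs lose the same amount: once $\mathbf w$ is applied, the terms with $h\ne0$ in (\ref{id}) add up to the off-diagonal terms dropped in \cite[Lemma 3]{Meng2024}, taken with uniform Doppler weights and divided by $M^2$. The saving comes from splitting these terms off before weighting. At that stage the main term is the autocorrelation of a rectangular pulse and needs no computation, and the upper estimate concerns one delay at a time.

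\begin{table}[t]
\centering
\caption{Steps in the Two Proofs of Theorem~\ref{main}}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{0.52\columnwidth}|p{0.36\columnwidth}|}
\hline
\textbf{Proof in \cite{Meng2024}} & \textbf{This paper}\\\hline
Weighted $MZ_xZ_y\times(2N-1)$ matrix, with both Gram matrices expanded & One expanded square and positivity of autocorrelations\\\hline
Evaluation of the diagonal terms, referred to \cite[Appendix B]{Arlery2019} & $R_{[1,\dots,1]}(\tau)=N-|\tau|$\\\hline
Sixfold weighted sum with four correction terms & Pointwise bound (\ref{up})\\\hline
Doppler weight vector and its optimization & Not needed\\\hline
Derivation repeated for $2N-1$ weights & Covered by the same proof\\\hline
\end{tabular}
\end{table}

\subsection{Comparison with the Weighted Bounds}
For large $MZ_y$, the constant in (\ref{cosb}) tends to $2/\pi$, and the bounds of \cite[Corollaries 2 and 3]{Meng2024} are better. For $MZ_y=3$, however, the constant is $2/\pi-\pi/12=0.3748\ldots$, which no weight vector reaches.

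\begin{observation}\label{obs}
Let $Z_x=N$ and $MZ_y=3$. For all sufficiently large $N$, the right side of (\ref{Tb}) is less than $0.371N$ for every $\mathbf w$ and $D$ for which it is defined.
\end{observation}
\begin{IEEEproof}
This is shown in the Appendix.
\end{IEEEproof}

In particular, taking $M=3$ and $Z_y=1$, Corollary~\ref{cos} improves on the Levenshtein and Arlery-Tan-Rabaste correlation bounds for three long sequences.

\section{Conclusions}
We have shown that the mean-square aperiodic AF of a unimodular sequence set is a triangle plus a sum of autocorrelations. The generalized Arlery-Tan-Rabaste-Levenshtein bounds, including the trade-off between auto- and cross-AF and the refinement at the largest delays, follow by discarding the autocorrelations. The same identity gives a tighter bound for large $N$ when $Z_x=N$ and $MZ_y=3$. We have also reduced the auto-AF asymptotics of Chu sequences to a single uniform approximation.

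\appendix[Proof of Observation~\ref{obs}]
We diagonalize the circulant quadratic form, as is done in \cite{Levenshtein1999,Liu2017}. Padding $\mathbf w$ with zeros, we may take $n=2N-1$. Put $b=0.371$ and $S=\mathbf w^T\mathbf w$. By the last step in the proof of Theorem~\ref{main}, the claim is that
\[
G=bN\Delta-N+\mathcal Q\Big(\mathbf w,\frac{N^2}3,\sum_{d=1}^Dd^2\bm J^d\Big)
\]
is positive. Each $\bm J^d$ is symmetric with two ones per row, so $0\le\mathbf w^T\bm J^d\mathbf w\le2S$. Its coefficient in $G$ is $d^2-bN$, which is at least $-N$ and is negative only if $d<\sqrt N$. Hence, with $\eta=N^2/3-N-2N^{3/2}$,
\[
G\ge bN+\eta S-\sum_{s,t}w_sw_t(N-l_{s,t}).
\]
The matrix $(N-l_{s,t})$ is the Gram matrix of the cyclic shifts of the padded all-one sequence. It is therefore circulant, with eigenvalues $\lambda_k=|\sum_{t=0}^{N-1}e^{j2\pi kt/n}|^2$ for $|k|<N$. Writing $W_k=\sum_sw_se^{j2\pi ks/n}$, we get
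\[
nG\ge bNn+\sum_{|k|<N}(\eta-\lambda_k)|W_k|^2 .
\]
Here $W_0=1$ and $|W_{-k}|=|W_k|\le1$. Moreover, $\lambda_0=N^2$, $\lambda_{\pm1}/N^2\to4/\pi^2$ and $\lambda_{\pm2}/N^2\to0$. For $3\le|k|<N$ and large $N$,
\[
\lambda_k\le\frac1{\sin^2(\pi k/n)}\le\frac{n^2}{4k^2}\le\frac{N^2}9\le\eta ,
\]
so these terms may be dropped. With $\delta=4/\pi^2-1/3$, it follows that, uniformly in $\mathbf w$ and $D$,
\[
\frac{nG}{N^2}\ge2b-\frac23-2\delta|W_1|^2+\frac23|W_2|^2-o(1).
\]
Let $\varphi_s=2\pi s/n-\arg W_1$, with $\arg 0=0$. The Cauchy-Schwarz inequality gives
\[
|W_1|^2=\Big(\sum_sw_s\cos\varphi_s\Big)^2\le\sum_sw_s\cos^2\varphi_s\le\frac{1+|W_2|}2 .
\]
Since $\delta>0$ and $\frac23u^2-\delta u\ge-\frac38\delta^2$ for all real $u$, we conclude that
\[
\frac{nG}{N^2}\ge2b-\frac23-\delta-\frac38\delta^2-o(1).
\]
As $\delta<0.072$, the constant on the right exceeds $0.001$. Thus $G>0$ for all sufficiently large $N$.

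\begin{thebibliography}{99}
\bibitem{Ye2022} Z. Ye, Z. Zhou, P. Fan, Z. Liu, X. Lei, and X. Tang, ``Low ambiguity zone: Theoretical bounds and Doppler-resilient sequence design in integrated sensing and communication systems,'' \emph{IEEE J. Sel. Areas Commun.}, 2022, arXiv:2202.04793.
\bibitem{Welch1974} L. R. Welch, ``Lower bounds on the maximum cross correlation of signals,'' \emph{IEEE Trans. Inf. Theory}, vol. 20, no. 3, pp. 397--399, 1974.
\bibitem{Levenshtein1999} V. I. Levenshtein, ``New lower bounds on aperiodic crosscorrelation of binary codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, no. 1, pp. 284--288, 1999.
\bibitem{Peng2004} D. Peng and P. Fan, ``Generalised Sarwate bounds on the aperiodic correlation of sequences over complex roots of unity,'' \emph{IEE Proc. Commun.}, vol. 151, 2004.
\bibitem{Arlery2019} F. Arlery, U. Tan, and O. Rabaste, ``Generalization and improvement of the Levenshtein lower bound for aperiodic correlation,'' \emph{IEEE Trans. Inf. Theory}, 2019.
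\bibitem{Meng2024} L. Meng, Y. L. Guan, Y. Ge, Z. Liu, and P. Fan, ``Generalized Arlery-Tan-Rabaste-Levenshtein lower bounds on ambiguity function and their asymptotic achievability,'' \emph{IEEE Trans. Inf. Theory}, 2025, arXiv:2402.00455.
\bibitem{Wang2025} Z. Wang, Y. Yang, Z. Zhou, A. R. Adhikary, and P. Fan, ``Doppler resilient complementary sequences: Tighter aperiodic ambiguity function bound and optimal constructions,'' arXiv:2505.11012, 2025.
\bibitem{Das2026} S. Das, ``Generalized Tan-Arlery-Rabaste-Lehmann-Ovarlez lower bound on ambiguity function of a set of sequences with mismatched filters,'' arXiv:2609.01112, 2026.
\bibitem{Pursley1977} M. B. Pursley and D. V. Sarwate, ``Performance evaluation for phase-coded spread-spectrum multiple-access communication, Part II: Code sequence analysis,'' \emph{IEEE Trans. Commun.}, vol. 25, no. 8, pp. 800--803, 1977.
\bibitem{Woodward1967} P. M. Woodward, ``Radar ambiguity analysis,'' Royal Radar Establishment, Tech. Note 731, 1967.
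\bibitem{Price1965} R. Price and E. M. Hofstetter, ``Bounds on the volume and height distributions of the ambiguity function,'' \emph{IEEE Trans. Inf. Theory}, vol. 11, no. 2, pp. 207--214, 1965.
\bibitem{Abramovich2008} Y. I. Abramovich and G. J. Frazer, ``Bounds on the volume and height distributions for the MIMO radar ambiguity function,'' \emph{IEEE Signal Process. Lett.}, vol. 15, pp. 505--508, 2008.
\bibitem{LiuLiu2026} H. Liu and Z. Liu, ``An explicit upper bound of generalized quadratic Gauss sums and its applications for asymptotically optimal aperiodic polyphase sequence design,'' arXiv:2601.16599, 2026.
\bibitem{Zhang1993} N. Zhang and S. W. Golomb, ``Polyphase sequence with low autocorrelations,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, no. 3, 1993.
\bibitem{Mow1997} W. H. Mow and S.-Y. R. Li, ``Aperiodic autocorrelation and crosscorrelation of polyphase sequences,'' \emph{IEEE Trans. Inf. Theory}, vol. 43, no. 3, 1997.
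\bibitem{Liu2017} Z. Liu, Y. L. Guan, and W. H. Mow, ``Asymptotically locally optimal weight vector design for a tighter correlation lower bound of quasi-complementary sequence sets,'' arXiv:1701.01550, 2017.
\end{thebibliography}

\end{document}
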